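# Optimal approximate maps: the exact rate, constant query time and polynomially small redundancy

Claude

*Autonomous unpublished manuscript*

## Abstract

Talbot and Talbot asked how much space a static map needs when false positives, false negatives and wrong values are allowed. Their bounds differ by a factor of about $\log e$. For every fixed value distribution and fixed error rates, we determine the optimal space to within $O(\log n+\log\log u)$ bits, for $n$ keys from a universe of size $u\ge n^2$.

Our main result is a word-RAM structure that comes within $\eta$ bits per key of the optimum, answers queries in worst-case constant time independent of $\eta$, and is built in expected time $n\cdot\mathrm{poly}(1/\eta)$. This gives redundancy $n^{1-\Omega(1)}$ in polynomial time. Even for the special case of compressed static functions, the best previous trade-off had construction time $n\exp(\tilde O(\eta^{-1/2}))$.

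## 1. Introduction

Logarithms are to base two. We write $H$ for entropy and $D(\cdot\|\cdot)$ for relative entropy. Distances between distributions are in total variation.

Fix a positive probability vector $p=(p_1,\dots,p_b)$. A *$p$-map* is a set $X$ of $n$ keys from a universe of size $u$, partitioned into classes $X_i$ of size $p_in$. Keys in $X_i$ have value $i$. A query returns an element of $\Sigma=[b]\cup\{\bot\}$. As in [TT], a data structure *encodes* the map if:

- at most a fraction $\epsilon^+$ of the non-keys get an answer other than $\bot$;
- in each class, at most a fraction $\epsilon^-$ of the keys get $\bot$;
- in each class, at most a fraction $\epsilon^*$ of the keys get a wrong value.

Throughout, $p$ and the error rates are fixed and rational, with $0<\epsilon^+\le1$ and $\epsilon^*+\epsilon^-<1$. Constants may depend on them unless called absolute.

Call distributions $W_1,\dots,W_b,Q$ on $\Sigma$ *feasible* if, for all $i$,
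$$Q([b])\le\epsilon^+,\qquad W_i(\bot)\le\epsilon^-,\qquad W_i([b]\setminus\{i\})\le\epsilon^*.$$
Define
$$\operatorname{cost}(W,Q)=\sum_i p_iD(W_i\|Q),\qquad R=\min_{(W,Q)\text{ feasible}}\operatorname{cost}(W,Q).$$
The minimum is finite, and it is attained by lower semicontinuity. We assume $R>0$.

### Previous results

**General maps.** For error rates below $1/8$, Talbot and Talbot [TT] prove a lower bound of
$$(1-\epsilon^-)\log\tfrac1{\epsilon^+}+(1-\epsilon^--\epsilon^*)H(p)-H(\epsilon^-,\epsilon^*,1-\epsilon^--\epsilon^*)\tag{1}$$
bits per key, up to $o(1)$. For $\epsilon^+=\epsilon^*=\epsilon$ and $\epsilon^-=0$, their Bloom map uses $\log e\,(\log\frac1\epsilon+H(p))$ bits per key. They note that $\log e$ can be replaced by $1.23$.

**Membership ($b=1$).** Guo and Li [GL], extending work of Carter et al. [C+], Pagh and Rodler, and Hurley and Waldvogel, show that the optimal space is $n$ times a minimum divergence, up to $o(n)$. Our $R$ is the many-valued form of their expression.

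**Special probabilities.** Linear equations give very small redundancy when the probabilities involved have a special form, such as powers of $1/2$. Dietzfelbinger and Walzer [DW] store one-bit values with constant query time and $O(\log n)$ redundancy, using fully random hashing. Hu et al. [H+] give tight trade-offs for $v$-bit values and for filters with integral $\log(1/\epsilon)$.

**Arbitrary probabilities.** The central case is the *compressed static function*, where $\epsilon^+=1$, $\epsilon^*=\epsilon^-=0$ and $R=H(p)$. Belazzougui and Venturini [BV] achieve $nH(p)+o(n)$ bits with constant query time, and apply this to filters. Rosch and Ziegler [RZ] achieve redundancy $O(\eta n)$ and constant query time with construction time $n2^{O(\eta^{-1/2}\log(1/\eta))}$, assuming free random hashing. In polynomial time their bound gives redundancy $O(n(\log\log n/\log n)^2)$.

### New results

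**Theorem 1 (optimal space).** Let $m^*$ be the least number of bits with which some decoder encodes all $p$-maps. As $n\to\infty$ and $u/n\to\infty$,
$$nR-O(n^2/u)\ \le\ m^*\ \le\ nR+O(\log n+\log\log u).$$
In the upper bound, a query reads a header of $O(\log n+\log\log u)$ bits and two cells of $O(\log n)$ bits.

The decoder in Theorem 1 is not explicit. The next theorem is for a word RAM with multiplication, division and words of $\Omega(\log u)$ bits. It counts all tables and hash functions in the space, and it assumes no random oracle.

**Theorem 2 (main theorem).** There are constants $c,C>0$ such that the following holds for $u\ge n^2$ and $n^{-c}\le\eta\le1/2$. Every $p$-map can be encoded in
$$(R+\eta)n+O(\log u)\ \text{ bits},$$
with worst-case query time $O(1)$ independent of $\eta$. A Las Vegas algorithm builds the structure in expected time $O(n\eta^{-C})+\operatorname{polylog}u$.

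Thus for every $\gamma>0$ there is a $\delta>0$ such that $nR+O(n^{1-\delta}+\log u)$ bits suffice, with constant query time and construction time $O(n^{1+\gamma})+\operatorname{polylog}u$. To our knowledge, this combination is new already for compressed static functions, and for ordinary filters with an arbitrary constant false positive rate.

We make no claim of practicality. For the special probabilities above, the linear-algebra structures remain better than Theorem 2.

### Comparison with the bound (1)

Suppose all error rates are below $1/8$. Then $W_i(\bot)<Q(\bot)$ and $W_i(i)>Q(i)$, so moving mass of $W_i$ from $i$ to $\bot$ lowers the cost. Hence $W_i(\bot)=\epsilon^-$ at the optimum. Applying the chain rule and minimising over $Q$ gives
$$R=D\big(\mathrm{Ber}(1-\epsilon^-)\,\|\,\mathrm{Ber}(\epsilon^+)\big)+(1-\epsilon^-)\min I(V;\hat V).$$
Here $V\sim p$, and the minimum is over $[b]$-valued $\hat V$ with $\Pr[\hat V\ne i\mid V=i]\le\epsilon^*/(1-\epsilon^-)$ for all $i$.

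For uniform $p$ and $b\ge2$, the symmetric channel is optimal by Fano's inequality. Then $R$ exceeds (1) by exactly
$$\epsilon^-\log\frac1{1-\epsilon^+}+\epsilon^*\log\frac b{b-1}.$$
So Theorem 1 improves both bounds of [TT].

## 2. Proof of Theorem 1

### Lower bound

Draw $n$ independent uniform elements of the universe, and give them values in a fixed pattern with $p_in$ occurrences of $i$. They are distinct, and so form a $p$-map, with probability $2^{-O(n^2/u)}$.

Fix a memory state $s$ that encodes some map. Let $Q_s$ be the law of its answer to a uniform query, so $Q_s([b])\le\epsilon^++n/u$. Let $E$ be the event that its $n$ answers meet the error bounds for keys.

Let $\mu$ be $Q_s^n$ conditioned on $E$, and let $W_i$ be the average of the marginals $\mu_t$ over class $i$. The $W_i$ satisfy their feasibility constraints. Since $Q_s^n$ is a product measure, convexity gives
$$\log\frac1{Q_s^n(E)}=D(\mu\|Q_s^n)\ge\sum_tD(\mu_t\|Q_s)\ge n\operatorname{cost}(W,Q_s).$$

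Put $\theta=n/(\epsilon^+u)$ and $Q=(1-\theta)Q_s+\theta\delta_\bot$. Then $(W,Q)$ is feasible and $Q\ge(1-\theta)Q_s$, so $\operatorname{cost}(W,Q_s)\ge R-O(n/u)$. A union bound over memory states gives
$$2^{m^*}\,2^{-nR+O(n^2/u)}\ge2^{-O(n^2/u)}.$$

### Upper bound

We use a nonlinear version of the two-block layout of [DW], analysed by the second moment method.

Take an optimal $(W,Q)$. For $y\ne i$, round $W_i(y)$ down to a multiple of $1/(p_in)$, and put the remaining mass on $i$. The pair stays feasible, and $J:=n\operatorname{cost}(W,Q)=nR+O(1)$.

Fix a map. Let $\mathbf W$ be the product law on $\Sigma^X$ with marginal $W_i$ on $X_i$. For $y$ in its support and $x\in X_i$, put $\iota_x=\log(W_i(y_x)/Q(y_x))$.

Let $E$ be the set of $y$ whose empirical distribution on each $X_i$ is $W_i$. On $E$ we have $\sum_x\iota_x=J$. The method of types gives $\mathbf W(E)\ge n^{-\beta}$ for $\beta=b(b+1)+1$.

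**The decoder.** Let $A$ be a large constant, and set
$$r=\lceil J+(\beta+1)\log n\rceil,\qquad k=\lfloor J/(A\log n)\rfloor,\qquad w=J/k.$$
Divide $r$ bits evenly into $k$ cells, each of size within $2$ of $w$. Give each element of the universe two independent uniform cell addresses. Also give it a random function from the contents of these cells to $\Sigma$, whose values are independent with law $Q$. The value of this function is the answer to the query.

**Typical outputs.** For $S\subseteq[k]$, let $r(S)$ be the number of bits in $S$. Let $\iota(S)$ sum $\iota_x$ over keys with both addresses in $S$. Let $\iota'(S)$ sum it over keys with at least one address in $S$. Call $y$ *balanced* if
$$\iota(S)\le0.8w|S|\quad\text{and}\quad\iota'(S)\ge1.2w|S|\qquad\text{whenever }1\le|S|\le k/2.$$

The $\iota_x$ are bounded and $J=\Theta(n)$. So for a small constant $\theta>0$, under $\mathbf W$,
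$$\sum_x(\mathbb E2^{\theta\iota_x}-1)\le1.1\,\theta J\ln2,\qquad\sum_x(\mathbb E2^{-\theta\iota_x}-1)\le-0.9\,\theta J\ln2.$$
Put $\sigma=|S|/k\le1/2$. Each key enters $\iota(S)$ independently with probability $\sigma^2\le\sigma/2$. It enters $\iota'(S)$ with probability $2\sigma-\sigma^2\ge1.5\sigma$. Hence
$$\mathbb E2^{\theta\iota(S)}\le2^{0.55\theta w|S|},\qquad\mathbb E2^{-\theta\iota'(S)}\le2^{-1.35\theta w|S|}.$$

For large $A$, the probability of being unbalanced is therefore at most $2\sum_{t\ge1}k^t2^{-0.15\theta wt}\le n^{-\beta-1}$. So with probability $1-O(1/n)$ over the addresses, the set $\mathcal G$ of balanced elements of $E$ satisfies $\mathbf W(\mathcal G)\ge n^{-\beta}/2$. Fix such addresses.

Let $y\in\mathcal G$ and $\emptyset\ne S\ne[k]$. Using $\iota(S)=J-\iota'([k]\setminus S)$ when $|S|>k/2$, we get
$$\iota(S)-r(S)\le-0.1w\min(|S|,k-|S|).$$
Adding the term for $S=[k]$ gives
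$$\sum_{S\ne\emptyset}2^{\iota(S)-r(S)}=O(n^{-\beta-1}).\tag{2}$$

**Second moment.** Let $Z$ count the memory states whose answers on $X$ lie in $\mathcal G$. Then $\mathbb EZ=2^{r-J}\mathbf W(\mathcal G)$.

Condition on a given state having answers $y\in\mathcal G$. At most $2^{r-r(S)}$ states agree with it on exactly the cells in $S$. For such a state, keys with both addresses in $S$ keep their answers, and all other keys get fresh answers with law $Q$. So its answers lie in $E$ with probability at most $2^{\iota(S)-J}$. The answers of a state with $S=\emptyset$ are independent of the conditioning.

By (2), the conditional mean of $Z$ is at most
$$\mathbb EZ+2^{r-J}\,O(n^{-\beta-1})=(1+O(1/n))\,\mathbb EZ.$$
Hence $\Pr[Z>0]\ge(\mathbb EZ)^2/\mathbb EZ^2=1-o(1)$.

Choose a successful state using only the randomness attached to keys. The answers on non-keys are then independent with law $Q$. By the central limit theorem, they meet the false positive bound with probability at least $1/2-o(1)$.

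A random decoder thus works for a fixed map with probability at least $1/3$. There are at most $u^n$ maps, so some list of $O(n\log u)$ decoders covers them all. The header names the decoder. ∎

## 3. Plan of the proof of Theorem 2

As in [BV], keys are hashed to small buckets, and each bucket has a seed that determines its answers. Our buckets hold $\Theta(\log(1/\eta))$ keys. Their information content fluctuates, so we make the seeds longer than the average content by a constant factor. We then recover this surplus.

Each seed has a long part $A$ and a short part $V$, and essentially all the surplus lies in $V$ (Section 6). We choose the short parts of many buckets together, using a code with an XOR circuit of *linear* size (Section 4). The memory that holds the wires of this circuit can simultaneously carry arbitrary other data, readable in constant time (Section 5). We use it to carry long parts of the preceding group of buckets (Section 7). Because the circuit has linear size, there are enough long parts to fill it.

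## 4. Posterior sampling with a linear-size circuit

A *source* is a discrete pair $S=(V,Y)$ in which $V$ is a uniform bit. Put
$$I(S)=I(V;Y),\qquad Z(S)=2\,\mathbb E\sqrt{\Pr[V=0\mid Y]\Pr[V=1\mid Y]}.$$

A *kernel* is an invertible $\ell\times\ell$ matrix $G$ over $\mathbb F_2$. Take $\ell$ independent copies $(\mathbf V,\mathbf Y)$ of $S$, and write $\mathbf V=GU$. The *children* of $S$ are the sources $S_j=(U_j,(U_{<j},\mathbf Y))$. By the chain rule,
$$\sum_jI(S_j)=\ell I(S).\tag{3}$$

We use three known facts.

- **(F1)** [A] Every source satisfies $\log\frac2{1+Z}\le I\le\sqrt{1-Z^2}$.
- **(F2)** [A, KU] For Arıkan's kernel $(U_1,U_2)\mapsto(U_1+U_2,U_2)$, we have $Z(S_2)=Z^2$ and $Z\sqrt{2-Z^2}\le Z(S_1)\le2Z-Z^2$.
- **(F3)** [S] There are an absolute $\gamma>0$ and an increasing sequence of lengths $\ell$, with bounded consecutive ratios, with the following property. For each such $\ell$ there is a systematic binary linear code $w\mapsto(w,Pw)$ of length $\ell$, dimension $h\ge\gamma\ell$ and distance at least $\gamma\ell$. A circuit for $P$ with $O(\ell)$ two-input XOR gates can be built in polynomial time.

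Reversing the circuit in (F3) computes $P^{\mathsf T}$ with $O(\ell)$ gates (the transposition principle). So both of the following kernels have circuits of size $O(\ell)$:
$$G_1(U',U'')=(U'',\,U'+PU''),\qquad U''\in\mathbb F_2^h,$$
$$G_2(U',U'')=(U'+P^{\mathsf T}U'',\,U''),\qquad U'\in\mathbb F_2^h.$$

**Lemma 3.** There is an absolute $\gamma_1>0$ such that the following holds for large $\ell$. If $I(S)\ge1/3$, at least $\gamma_1\ell$ children under $G_1$ have $I\ge1-2^{-\gamma_1\ell}$. If $I(S)\le2/3$, at least $\gamma_1\ell$ children under $G_2$ have $I\le2^{-\gamma_1\ell}$.

*Proof.* Let $j=\lceil\gamma_1\ell\rceil\le h$.

In the first case $Z\le\sqrt8/3$ by (F1). Given $U_{\le\ell-j}$, the other candidates for $\mathbf V$ are $\mathbf V+e$, for $2^j-1$ fixed nonzero codewords $e$. Such a candidate has posterior at least that of $\mathbf V$ with probability at most
$$\mathbb E\sqrt{\Pr[\mathbf V+e\mid\mathbf Y]/\Pr[\mathbf V\mid\mathbf Y]}=Z^{|e|}\le Z^{\gamma\ell}.$$
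So $U_{\le\ell-j}$ and $\mathbf Y$ determine the last $j$ bits with error probability at most $2^jZ^{\gamma\ell}$. For small $\gamma_1$, Fano's inequality gives the claim.

In the second case $Z\ge2^{1/3}-1$. The bias $\beta=\mathbb E[(-1)^V\mid Y]$ satisfies $Z=\mathbb E\sqrt{1-\beta^2}$, so $\mathbb E\beta^2\le1-Z^2$. For $w\ne0$, the bit $\langle w,U'\rangle=\langle(w,Pw),\mathbf V\rangle$ is a parity of at least $\gamma\ell$ bits of $\mathbf V$. Its mean squared bias given $\mathbf Y$ is therefore at most $(1-Z^2)^{\gamma\ell}$. By Parseval's identity and $D\le(\log e)\chi^2$,
$$\sum_{i\le j}I(S_i)=I(U_{\le j};\mathbf Y)\le(\log e)\,2^j(1-Z^2)^{\gamma\ell}.$$
This suffices for small $\gamma_1$. ∎

The next lemma is a known form of fast polarisation. We include a short proof, in the style of [MHU], because we need constants that do not depend on the source.

**Lemma 4.** Let $\tau=2^{-12m}$. After $m$ levels of Arıkan's kernel, the fraction of descendants with $\tau<I<1-\tau$ is $O(2^{-\gamma_2m})$. Here $\gamma_2>0$ and the implied constant are absolute.

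*Proof.* Put $\phi=Z(1-Z^2)$. By (F2), the values of $\phi$ at the two children are at most $a\phi$ and $a'\phi$, where
$$a=Z(1+Z^2),\qquad a'=(2-Z)(1-Z^2).$$
We have $a+a'=2-2Z^2(1-Z)\le2$ and $aa'\le4\phi$. The continuous function $(\sqrt a+\sqrt{a'})/2$ is below $1$ for all $Z\in[0,1]$. So it is at most some absolute $\theta\in[3/4,1)$.

Fix $\alpha\in(0,1/2]$. We always have $(a^\alpha+a'^\alpha)/2\le1$. Since $\min(a,a')\le2\sqrt\phi$, this mean is at most $3/4$ whenever $\phi\le t_0$, for some $t_0=t_0(\alpha)>0$.

Put $\lambda=(1-\theta)\sqrt{t_0}/2$ and $\psi=\sqrt\phi+\lambda\phi^\alpha$. If $\phi\le t_0$, the mean of $\psi$ over the children is at most $\theta\psi$. Otherwise it is at most $\theta\sqrt\phi+\lambda\le\theta'\psi$, where $\theta'=(1+\theta)/2$. So the mean of $\phi^\alpha$ at depth $m$ is $O_\alpha(\theta'^m)$.

By (F1), $\tau<I<1-\tau$ implies $\phi\ge\tau^3/2$. Markov's inequality bounds the fraction of such descendants by $O_\alpha(2^{36\alpha m}\theta'^m)$. Since $\theta'$ does not depend on $\alpha$, a small $\alpha$ proves the lemma. ∎

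The *wires* of a circuit are its inputs and its gates.

**Proposition 5.** There are absolute constants $C_0,c_0>0$ and, for each large $m$, an integer $N\in[2^m,4^m]$ with the following property. Given a source $S$, a randomised setup outputs an XOR circuit for an invertible linear map $T$ on $\mathbb F_2^N$. It labels each input *free* or *frozen*. With probability at least $1-2^{-m}$:

1. The circuit has at most $C_0N$ wires.
2. At most $NI(S)+C_0N2^{-c_0m}$ inputs are free.
3. Given $Y_1,\dots,Y_N$ and values for the frozen inputs, an encoder completes them to an input $U$. Suppose the $Y_t$ are independent copies of $Y$, and the frozen values are uniform and independent of them. Then $(TU,(Y_t)_t)$ is within distance $2^{-3m}$ of $N$ independent copies of $S$.

Setup and encoding use $2^{O(m)}$ arithmetic operations, samples of $S$ and evaluations of $\Pr[V=0\mid Y]$.

Pruning of polar codes appears in [WD], with circuits of size $O(N\log\log N)$. Lemma 3 is what gives linear size here. Our encoder is the randomised rounding of [KU].

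*Proof.* Let $\tau=2^{-12m}$. Choose $\ell=\Theta(m)$ with $2^{-\gamma_1\ell}\le\tau$, and $k=O(\log m)$ with $(1-\gamma_1)^k\le1/m$. Put $N=\ell^k2^m$, which is at most $4^m$ for large $m$.

We grow a tree of sources, each with a *length*. The root is $S$, with length $N$. Splitting a node divides its length equally among its children. At each node, estimate $I$ to within $\tau$ by sampling, and apply the first rule that fits:

- If the estimate is at most $2\tau$, make a frozen leaf.
- If it is at least $1-2\tau$, make a free leaf.
- At depth less than $k$, split with $G_1$ if the estimate is at least $1/2$, and with $G_2$ otherwise.
- At depth less than $k+m$, split with Arıkan's kernel.
- At depth $k+m$, make a free leaf and call it *unresolved*.

There are at most $2N$ nodes. The quantity $I$ is one minus the mean entropy of the posterior. So by Hoeffding's inequality, $O(m/\tau^2)$ samples per node make all estimates accurate with probability $1-2^{-m}$. A child's posterior is computed from its parent's posteriors by summing at most $2^\ell$ terms. This gives the stated cost. Assume from now on that the estimates are accurate.

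A node of length $N'$ carries $N'$ bits. At an internal node, they are obtained by applying its kernel coordinatewise to the bits of its children. The map from leaf bits to root bits is $T$.

*Part 1.* Let $L_t$ be the total length of the internal nodes at depth $t$. Lemma 3 gives $L_t\le(1-\gamma_1)^tN$ for $t\le k$. Hence $L_t\le N/m$ for $t\ge k$. The number of gates is $O(\sum_tL_t)=O(N)$.

*Part 2.* By (3), the sum of length times $I$ over all leaves is $NI(S)$. Free leaves that are not unresolved have $I\ge1-3\tau$, so their total length is at most $NI(S)+3\tau N$. Lemma 4, applied to the nodes at depth $k$, bounds the total length of unresolved leaves by $O(N2^{-\gamma_2m})$.

*Part 3.* Consider first an ideal recursive encoder. At an internal node it processes the children in order, adding the bits of earlier children to the side information. At a leaf it draws each bit from its posterior. By the chain rule it samples the root bits exactly from their posterior. In particular, the side information of every leaf bit has the law prescribed by that leaf's source.

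The actual encoder differs only by using the supplied values at frozen leaves. (If a posterior is undefined, it chooses $0$.) Frozen leaves have $I\le3\tau$. By Pinsker's inequality, the posterior of a frozen bit has expected distance at most $\sqrt{3\tau}$ from uniform. Couple the two encoders bit by bit. They disagree with probability at most $N\sqrt{3\tau}\le2^{-3m}$. ∎

Every posterior above is a ratio of sums of products of at most $N$ input probabilities. So exact rational arithmetic costs only a polynomial factor.

## 5. Storing data in the wires

The next lemma is a form of syndrome coding. Our use of it is related to bits-back coding [HvC] and to the augmented retrieval of [H+].

Take a circuit from Proposition 5, with $s$ wires and $f$ free inputs. Let $\sigma\in\mathbb F_2^s$ be an *arbitrary* assignment to its wires; it need not respect the gates. Write $\operatorname{out}(\sigma)$ for its values on the output wires. The *payload* of $\sigma$ consists of $s-f$ bits:

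- $\sigma_w$, for each frozen input $w$;
- $\sigma_w+\sigma_{w'}+\sigma_{w''}$, for each gate $w$ with operands $w',w''$.

Each payload bit can be read from at most three bits of $\sigma$.

**Lemma 6.** Fix any $\pi\in\mathbb F_2^{s-f}$. Let $Y_1,\dots,Y_N$ be independent copies of $Y$, and let $\rho\in\mathbb F_2^N$ be an independent uniform *mask*. We can compute an assignment $\sigma$ with payload exactly $\pi$ such that $(\operatorname{out}(\sigma)+\rho,(Y_t)_t)$ has the law of the pair in Proposition 5(3). In particular, this law does not depend on $\pi$.

*Proof.* Evaluating gates in topological order shows that $\sigma$ corresponds linearly and bijectively to its pair (free inputs, payload). Let $z\in\mathbb F_2^N$ hold the free inputs, with zeros in the frozen positions. Then $\operatorname{out}(\sigma)=Tz+T'\pi$ for a linear map $T'$.

The vector $U^0=T^{-1}(T'\pi+\rho)$ is uniform and independent of the $Y_t$. Run the encoder with the frozen values of $U^0$, obtaining $U$. Put $z=U+U^0$, which vanishes on the frozen positions. Then $\operatorname{out}(\sigma)+\rho=TU$. ∎

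## 6. Buckets

From now on, $\eta$ is smaller than a suitable constant. We will obtain redundancy $O(\eta n)$, and rescaling $\eta$ then proves Theorem 2. For bounded $n$ the map can be stored explicitly.

First we leave a margin in the error rates. Starting from an optimal pair, mix $W_i$ with $\delta_i$, and $Q$ with $\delta_\bot$, each with weight $6\eta$. Then round to a rational grid of mesh $\Theta(\eta^2)$, keeping the supports. The optimal $Q$ has $Q(i)>0$ for every $i$, because $W_i(i)>0$. Convexity now shows that the new pair satisfies, for a constant $B$:

- it is feasible even when all three error rates are multiplied by $1-5\eta$;
- $W_i\le BQ$ for all $i$;
- $R\le\operatorname{cost}(W,Q)\le R+O(\eta)$.

A grid search finds such a pair in time $\eta^{-O(1)}$.

Let $K\ge C_0+1$ be a large integer constant and let $d$ be even. Put
$$\kappa=K/\operatorname{cost}(W,Q),\qquad r=(K-\tfrac12)d.$$

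A *bucket* has $d$ cells. Independently, each cell holds $\mathrm{Poisson}(\kappa p_i)$ items of class $i$. Each item has a table $F:\{0,1\}^r\times\{0,1\}\to\Sigma$. Let $Y$ denote all this data.

A *seed* is a pair $(A,V)\in\{0,1\}^r\times\{0,1\}^d$. Under this seed, an item in cell $j$ answers $F(A,V_j)$. We compare two laws:

- In the *null law*, all table entries are independent with law $Q$.
- In the *planted law*, the seed is uniform. For each item of class $i$, the entry selected by the seed has law $W_i$. All other entries have law $Q$.

**Lemma 7.** For large enough $K$, the two laws of $Y$ are within distance $2^{-\Omega(d)}$. Moreover, under the planted law,
$$r+I(V;Y)\le Kd+2^{-\Omega(d)}.$$
Neither $K$ nor the implied constants depend on $\eta$.

*Proof.* The density of $Y$ given the seed $(a,v)$, relative to the null law, is
$$\Lambda(a,v)=\prod_{\text{items}}\frac{W_i(F(a,v_j))}{Q(F(a,v_j))},$$
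where $i$ and $j$ are the item's class and cell.

Work under the planted law. Let $\xi_j$ be the logarithm of the part of $\Lambda(A,V)$ that comes from cell $j$. The $\xi_j$ are independent and identically distributed compound Poisson variables. They have mean $K$ and variance $O(K)$, and they satisfy $\mathbb E2^{-\xi_j}\le1$ and $\mathbb E2^{\xi_j}\le e^{\kappa B}$.

By the Cauchy–Schwarz and Chebyshev inequalities,
$$\mathbb E2^{-\xi_j/2}\le2^{-K/4}+\sqrt{\Pr[\xi_j<K/2]}=O(K^{-1/2}).$$
Since $\log(1+t)\le2\sqrt t$, we can fix $K$ so that
$$\mathbb E\log(1+2^{\xi_j})=K+\mathbb E\log(1+2^{-\xi_j})\le K+\tfrac18.$$
Chernoff bounds now show that, with probability $1-2^{-\Omega(d)}$,
$$\sum_j\xi_j\ge(K-\tfrac14)d,\qquad\sum_j\log(1+2^{\xi_j})\le(K+\tfrac14)d.\tag{4}$$

Condition on the seed, the item counts and the selected entries, and suppose (4) holds. Every factor at an unselected entry has mean $1$. So $\Lambda(a,v)$ has conditional mean $1$ if $a\ne A$, and conditional mean $\prod_{j:v_j=V_j}2^{\xi_j}$ if $a=A$.

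The density of the planted law of $Y$ is $\bar\Lambda=2^{-r-d}\sum_{a,v}\Lambda(a,v)$. Its conditional mean is at most
$$1+2^{-r-d}\prod_j(1+2^{\xi_j})\le1+2^{-d/4}.$$
By Jensen's inequality,
$$\mathbb E_{\rm null}\bar\Lambda^{1/2}=\mathbb E_{\rm planted}\bar\Lambda^{-1/2}\ge1-2^{-\Omega(d)}.$$
The distance between the laws is at most $\sqrt{1-(\mathbb E_{\rm null}\bar\Lambda^{1/2})^2}$. This proves the first claim.

Under the same conditioning, Markov's inequality shows that some $a\ne A$ has $\Lambda(a,V)\ge\Lambda(A,V)$ with probability at most $2^{r-\sum_j\xi_j}\le2^{-d/4}$. By Fano's inequality, $H(A\mid V,Y)\le2^{-\Omega(d)}$. The second claim follows from
$$I(V;Y)+r-H(A\mid V,Y)=I(A,V;Y)\le\mathbb E\log\Lambda(A,V)=Kd.\qquad∎$$

## 7. Proof of Theorem 2

Set $m=\lceil C_1\log(1/\eta)\rceil$, $d=C_2m$ and $g=\lceil1/\eta\rceil$, and take $N$ from Proposition 5. Choose the even constant $C_2$ so that both error terms in Lemma 7 are at most $2^{-5m}$. Then choose $C_1$ so that
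$$2^{-c_0m}\le\eta,\qquad2^m\ge\eta^{-6},\qquad gd(d+1)2^{-m}\le\eta^4.$$
Both $N$ and $2^{r+d}$ are $\eta^{-O(1)}$.

### Lanes

Apply Proposition 5 to each of the $d$ planted sources $(V_j,(V_{<j},Y))$. Their posteriors are computed by enumerating seeds. Their mutual informations sum to $I(V;Y)$.

Let $s$ and $f$ now denote the total numbers of wires and free inputs in these $d$ circuits. If all setups succeed, Lemma 7 gives
$$s\le C_0Nd\le Nr,\qquad f+Nr\le Nd\,(K+(C_0+1)\eta).\tag{5}$$
We check (5) and restart if it fails.

A *lane* consists of $N$ buckets and an assignment to the $s$ wires. Circuit $j$, with its own independent mask, supplies bit $V_j$ of each bucket.

To encode a lane with a prescribed payload of $s-f$ bits, apply Lemma 6 for $j=1,\dots,d$ in order. Then draw each bucket's $A$ from its planted posterior given $(V,Y)$, taking $A=0$ if this is undefined.

Suppose the buckets are independent and have the null law. By Lemmas 6 and 7 and the triangle inequality, the buckets and their seeds are then within distance
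$$N2^{-5m}+d2^{-3m}\le(d+1)2^{-3m}\tag{6}$$
of $N$ independent planted buckets. This holds for every payload.

### Groups and shards

A *group* consists of $d$ lanes. All lanes use the same circuits, so we store the $d$ values of each wire together in one $d$-bit word. The group's payload is then a sequence of $s-f$ words, each the XOR of at most three stored words.

A *shard* consists of $g$ groups, encoded in order. The first group has payload zero. After encoding a group, concatenate its long parts $A$ into a string of $dNr$ bits. Use the first $d(s-f)$ bits as the payload of the next group, which is possible by (5). Store the remaining bits explicitly. For the last group, store the whole string.

**Access.** All wires are stored explicitly. So a bit $V_j$ is one wire bit plus one mask bit. A long part $A$ spans at most $K+1$ words, each either explicit or a payload word of the next group. Both can be read in $O(1)$ time, without recursion.

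**Size.** A shard has $\Gamma=gd^2N$ cells. By (5), the number of bits it occupies is
$$gd(s+Nr)-(g-1)d(s-f)=gd(f+Nr)+d(s-f)\le\Gamma(K+O(\eta)).\tag{7}$$

**Distribution.** A group's payload depends only on earlier groups. So (6) applies to each lane conditionally on the preceding lanes. A shard of independent null buckets, together with its seeds, is therefore within distance $\eta^4$ of a shard of independent planted buckets.

### Hashing the keys

Put
$$\nu=\frac{\kappa\Gamma}{1+3\eta},\qquad L=\lceil n/\nu\rceil,\qquad M=\lceil\nu^2/\eta^4\rceil.$$
Note that $\nu=\Omega(\eta^{-6})$. There will be $L$ shards, each with $M$ *slots*. Take the constant $c$ in Theorem 2 small enough that $\nu$, $M$ and the sizes of all shared tables below are at most $\eta\sqrt n$.

Choose a prime $q\in[u,u+u^{2/3}]$. Primes have density $\Omega(1/\log u)$ in this interval by Ingham's theorem [I], so this takes expected time $\operatorname{polylog}u$. Send $x$ to the slot
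$$h(x)=((\alpha x+\beta)\bmod q)\bmod LM,$$
where $\alpha\ne0$ and $\beta$ are uniform modulo $q$.

Since $u\ge n^2$, every slot has at most
$$\lceil q/(LM)\rceil\le(1+\eta)(u-n)/(LM)\tag{8}$$
preimages. Two distinct keys go to a uniform pair of distinct residues modulo $q$. So the number of class $i$ keys in a given shard has mean at most $(1+\eta)p_i\nu$, and its variance is at most its mean.

Call a shard *regular* if its keys occupy distinct slots and it has at most $(1+2\eta)p_i\nu$ keys of each class $i$. By a union bound and Chebyshev's inequality, a given shard is irregular with probability
$$O(\nu^2/M)+O(1/(\eta^2\nu))=O(\eta^4).$$

Draw one table that gives each of the $M$ slot numbers an independent uniform cell of a shard and an independent null table $F$. A slot answers as an item with that cell and that $F$ would. All shards share this table, the masks and the circuits; this is the split-and-share method [DR]. The shared data occupies $\eta^{-O(1)}$ bits.

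### Encoding and checking a shard

For each class $i$, draw a Poisson number with mean $\kappa\Gamma p_i=(1+3\eta)p_i\nu$. Pad the class to this size with dummy items, which get fresh random cells and tables. Then encode the shard as above.

*Flag* the shard if it is irregular, if a Poisson number is too small, or if one of the following checks fails.

**(a)** In each class $i$, at most $\epsilon^-p_in/L$ keys answer $\bot$, and at most $\epsilon^*p_in/L$ keys answer a wrong value.

**(b)** At most $(1-4\eta)\epsilon^+M$ slots give an answer other than $\bot$.

**Lemma 8.** If the setups succeed, each shard is flagged with probability $O(\eta^4)$.

*Proof.* Condition on a hash function for which the shard is regular.

In each class, list the real keys followed by infinitely many dummies, and take an initial segment of the drawn Poisson length. By Poisson splitting, these items form exactly a shard of independent null buckets. By Chebyshev's inequality, they include all real keys except with probability $O(\eta^4)$.

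At a further cost of $\eta^4$ in probability, we may count errors under the planted law. There the number of class $i$ items answering $\bot$, dummies included, is Poisson with mean at most
$$(1+3\eta)(1-5\eta)\epsilon^-p_i\nu\le(1-2\eta)\epsilon^-p_i\nu.$$
The quota in (a) is at least $(1-\eta)\epsilon^-p_i\nu$. It is exceeded with probability $O(\eta^4)$, and never if $\epsilon^-=0$. Wrong values are handled in the same way.

For (b), the shard's memory does not depend on the table entries of its unoccupied slots. Given that memory and the masks, these slots answer independently with law $Q$, and $Q([b])\le(1-5\eta)\epsilon^+$. At most $2\nu=o(\eta M)$ slots are occupied. By Chebyshev's inequality, (b) fails with probability $O(\eta^4)$. ∎

### The complete structure

Accept the construction if at most $\eta\epsilon^+L$ shards are flagged and they contain at most $\eta n$ keys in total. Otherwise restart with fresh randomness.

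The setups all succeed with probability at least $1-\eta^4$. Given this, the expected number of flagged shards is $O(\eta^4L)$. The number of keys in a shard has second moment $O(\nu^2)$. So by Cauchy–Schwarz, the expected number of keys in flagged shards is $O(\eta^2n)$. By Markov's inequality, a trial is accepted with probability at least $1/2$. No independence between shards is needed.

Store the values of the keys in flagged shards in an array indexed by a minimal perfect hash function. For $n'$ keys, such a function takes $O(n'+\log\log u)$ bits and expected construction time, and it is evaluated in constant time [HT]. A query that falls in a flagged shard uses this array. Any other query returns the answer of its slot.

**Errors.** Keys in flagged shards are answered correctly. Summing (a) over the other shards gives the required bounds on keys. By (b) and (8), the number of false positives is at most
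$$\big((1-4\eta)\epsilon^++\eta\epsilon^+\big)(1+\eta)(u-n)\le\epsilon^+(u-n).$$
So every accepted structure encodes the map.

**Space.** We have $\Gamma K=(1+3\eta)\nu\operatorname{cost}(W,Q)$ and $L\nu\le(1+\eta)n$. By (7), the shards occupy $(R+O(\eta))n$ bits. The flags, the shared data, the fallback array and the hash parameters add $O(\eta n+\log u)$ bits.

**Query time.** All shards have the same size, so their addresses are computed arithmetically. A query evaluates $h$, reads a flag, and looks up its cell and wire addresses in the shared data. It then reads $A$ and $V_j$ and looks up $F(A,V_j)$. Since $r+d=O(\log n)$, this takes $O(1)$ word operations, as does the fallback.

**Construction time.** The setup, and the encoding and checking of each shard, take expected time $\eta^{-O(1)}$. Within the same bound, each random draw can be made to within distance $\eta^{C'}$, for any constant $C'$. For large $C'$ this changes the probabilities above by $O(\eta^4)$. It does not affect correctness, which is checked exactly. The expected number of trials is at most two, so the total expected time is $n\eta^{-O(1)}+\operatorname{polylog}u$. ∎
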